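# The sharp Sobolev threshold for Schrödinger equations with power and logarithmic nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Schrödinger equation with nonlinearity $\pm|u|^{p-1}u$ is locally well-posed in $H^s(\mathbb R^d)$ for $\max(0,s_c)\le s<p+\frac52$, for every $p>1$ and every $d$. The critical exponent is included, the lifespan does not depend on $s$, and the upper bound is optimal unless $p$ is an odd integer. We also prove that the logarithmic Schrödinger equation on $\mathbb R^d$ or $\mathbb T^d$ is globally well-posed in $H^s$, $s\ge0$, if and only if $s<\frac72$. In particular, it propagates $H^3$ regularity, which answers an open question.

## 1. Introduction

Let $\lambda\in\mathbb R\setminus\{0\}$. We study
$$i\partial_tu+\Delta u=F(u),\qquad u(0)=u_0,$$
with $F(u)=\lambda|u|^{p-1}u$, $p>1$ (NLS), and with $F(u)=\lambda u\log|u|^2$ (logNLS). The question is how much Sobolev regularity the flow preserves when $F$ is not smooth at $0$.

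### Known results

Put $s_c=\frac d2-\frac2{p-1}$. The $H^s$ theory of NLS was developed by Kato [K], Cazenave–Weissler [CW], Pecher [Pe] and others. Including the critical results in [CFH, NW], it remained within the range $s<\min(2p,p+2)$ for non-odd $p$.

The best previous result is due to Pineau and Taylor [PT]. They prove local well-posedness for
$$\max(0,s_c)<s<\min(2p+1,\ p+\tfrac52),$$
with $2p+1$ improved to $3p$ when $d=1$. They also prove the following.

> **[PT, Theorem 1.5].** If $p$ is not an odd integer, there are arbitrarily small $u_0\in C_c^\infty$ for which NLS has no solution in $C([0,T];H^s)$, for any $T>0$ and any $s\ge\max(s_c,p+\frac52)$.

They leave open the threshold for small $p$, the endpoint $s=s_c$, and a low-regularity continuation criterion.

The logarithmic equation was first solved by Cazenave and Haraux [CH]. It is globally well-posed in $H^s$ for $0\le s\le1$ [HO, CHO], and it propagates $H^2$ under a decay assumption [CG, HO]. Whether it propagates $H^3$, even locally in time, is raised in [CG], [C, Remark 2.5] and [CHO].

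Chauleur and Ferriere [CF] showed that, for $d=1$, regularity $s>\frac72$ can be lost instantly. They also proved short-time $H^3$ propagation on an interval with Neumann conditions, for odd data with a single, simple zero.

### New results

Set
$$b=\min\{2+\tfrac4d,\ p+1\},\qquad \mu=\max\{\tfrac{(p-1)(d+2)}2,\ p+1\}.$$
A *solution* of NLS is a function in $C_tL^2_x$ which belongs to $L^b_{t,x}\cap L^\mu_{t,x}$ on compact time intervals and satisfies Duhamel's formula.

**Theorem 1.** Let $d\ge1$, $p>1$ and $\max(0,s_c)\le s<p+\frac52$.

(a) Every $u_0\in H^s(\mathbb R^d)$ generates a unique maximal solution of NLS. It belongs to $C([0,T^*);H^s)$, and it depends continuously on $u_0\in H^s$ in $C([0,T];H^s)$ for each $T<T^*$.

(b) $T^*$ does not depend on $s$. If $T^*<\infty$, then $\|u\|_{L^\mu([0,T^*)\times\mathbb R^d)}=\infty$.

(c) If $s_c\ge0$ and this norm is finite, then $u$ scatters in $H^s$. This is the case when $\|u_0\|_{\dot H^{s_c}}$ is small.

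Together with the theorem quoted above, this completes the classification: **for non-odd $p$ and $s\ge\max(0,s_c)$, NLS is locally well-posed in $H^s$ if and only if $s<p+\frac52$.**

Parts (b) and (c) also transfer global results to the whole range of $s$. For example, by [CKSTT, RV, V], the defocusing energy-critical equation is globally well-posed and scatters in $H^s$ for $1\le s<p+\frac52$, in every dimension $d\ge3$.

**Theorem 2.** Let $\Omega=\mathbb R^d$ or $\mathbb T^d$, $d\ge1$.

(a) Let $1<s<\frac72$. For $u_0\in H^s(\Omega)$, the solution of logNLS belongs to $C(\mathbb R;H^s)$ and satisfies
$$\|u(t)\|_{H^s}\le Ce^{C|t|}\|u_0\|_{H^s},\qquad C=C(d,s,\lambda).$$
It depends continuously on $u_0$ in $H^s$, locally uniformly in time.

(b) There is $u_0\in C_c^\infty(\Omega)$ whose solution is not in $L^\infty([0,T];H^{7/2})$ for any $T>0$.

No assumption is made on the decay of the data or on their zeros.

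### The idea

Following [PT], we separate two frequency regions. Away from the characteristic paraboloid the equation is elliptic. A chain rule of Bourdaud–Meyer–Oswald type [BM, O, PT] then gives $s<p+\frac52$. Near the paraboloid one trades space derivatives for time derivatives, as in [K, Pe], and this gives $s<2p+1$.

The second restriction comes from functions like $u=t$. A solution cannot look like this, because $|\partial_tu|=|\Delta u|$ where $u$ vanishes. Our main tool, Proposition 4, is an inequality in which $|\partial_tu|$ is replaced by $\min(|\partial_tu|,|\nabla^2u|)$. It holds up to $p+\frac52$, even at $p=1$. We prove it for polynomials and transfer it to general functions by an iteration over scales in the style of Campanato.

## 2. Conventions

The letters $K,L,M,N$ denote elements of $\{1,2,4,\dots\}$. The spatial multiplier $P_{\le N}$ has symbol $\varphi(\xi/N)$, where $\varphi$ is smooth, equals $1$ on $|\xi|\le1$, and is supported in $|\xi|\le2$. We set $P_{\le1/2}=0$, $P_N=P_{\le N}-P_{\le N/2}$ and $P_{>N}=1-P_{\le N}$, and write $g_N=P_Ng$, and so on. The same multipliers in time are written $P^t$. Put
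$$S_N=P^t_{\le N^2}P_{\le N},\qquad \dot S_N=S_N-S_{N/2}.$$
The norm $\|\cdot\|_r$ is the $L^r$ norm in all variables. For logNLS we put $p=1$.

**Envelopes** (cf. [T]). Fix $0<\gamma_0<\gamma<p+\frac52$. An *envelope* is a positive sequence $(c_N)$ with $N^{\gamma_0}c_N$ nonincreasing and $N^\gamma c_N$ nondecreasing. For $r>0$ and $\sigma>\gamma$,
$$\sum_{M>N}c_M^r+\sum_{M\le N}\big((M/N)^\sigma c_M\big)^r\lesssim c_N^r.\tag{2.1}$$
The envelope of $f\in L^2$ is
$$c_N[f]=\sum_M\min\{(M/N)^{\gamma_0},(M/N)^\gamma\}\|f_M\|_2 .$$
For $\gamma_0<s<\gamma$, the map $f\mapsto(N^sc_N[f])_N$ is Lipschitz from $H^s$ to $\ell^2$.

**Iteration.** If $\Phi(KN)\le K^{-\sigma}\Phi(N)+x_{KN}$ for all $N$, and $\Phi(N)\le x_N$ for $N<K$, then
$$\Phi(N)\le\sum_{M\le N}(M/N)^\sigma x_M.\tag{2.2}$$

**Differences.** We write $\delta_y$ and $\delta_h$ for forward differences in space and in time. Put $\omega_k(g,h)_r=\sup_{0<h'\le h}\|\delta^k_{h'}g\|_r$, each norm being taken where the difference is defined. We use three standard facts [DL, Chapters 2, 6, 7], whose proofs apply to Banach-valued functions.

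- Jackson's inequality: $\|P_{>N}g\|_r\lesssim\sup_{|y|\le1/N}\|\delta_y^kg\|_r$, and likewise in time.
- Marchaud's inequality on $[0,T]$: for $h\le T$,
$$\omega_k(g,h)_r\lesssim(h/T)^k\|g\|_r+h^k\int_h^T\omega_{k+1}(g,h')_r\,h'^{-k-1}dh'.$$
- Higher-order reflection gives an extension operator $\mathcal E$ from $[0,T]$ to $\mathbb R$, acting only in time and bounded on each $L^r$, with
$$\omega_k(\mathcal Eg,h)_r\lesssim\omega_k(g,h)_r+\min(1,h/T)^k\|g\|_r.$$

**Polynomials.** Let $\|q\|$ be the sum of the moduli of the coefficients of $q$. If $q$ has degree at most $n$ and is scalar or vector valued, then on a fixed cube [RS]
$$\int|q|^{-r}\lesssim\|q\|^{-r},\qquad0<r<1/n.\tag{2.3}$$

**Strichartz estimates.** For $p>1$ put $\nu=\mu/(p-1)\ge\frac{d+2}2$, $a=b'$ and $m=ap$. Then $\frac1a=\frac1b+\frac1\nu$, and
$$\|g\|_m^p\le\|g\|_\mu^{p-1}\|g\|_b.\tag{2.4}$$
To construct solutions we allow a viscosity $\varepsilon\in[0,1]$:
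$$\mathcal L=i\partial_t+(1-i\varepsilon)\Delta,\qquad U(t)=e^{(i+\varepsilon)t\Delta}.$$
Constants are uniform in $\varepsilon$ unless stated otherwise. On intervals $[0,T]$ with $T\le1$, or with any $T$ if $s_c\ge0$,
$$\|w\|_{L^\infty L^2}+\|w\|_b\lesssim\|w(0)\|_2+\|\mathcal Lw\|_{L^a+L^1L^2}.\tag{2.5}$$
The usual proof applies because $e^{\varepsilon t\Delta}$ is a contraction on each $L^r$. By Hölder's inequality, (2.5) gives uniqueness of solutions. It also gives Lipschitz dependence in $L^\infty L^2\cap L^b$ on the $L^2$ data, for solutions that are small in $L^\mu$.

## 3. A chain rule

**Lemma 3.** Let $p\ge1$. Let $F:\mathbb C\to\mathbb C$ be continuous, smooth off $0$, and satisfy $|D^jF(z)|\lesssim_j|z|^{p-j}$ for all $j\ge0$. Let $1\le r<\infty$, $r_1,r_2\in[1,\infty]$, $\frac1r=\frac1{r_1}+\frac{p-1}{r_2}$ and $0<\sigma<p+\frac1r<k$. Then, for $g:\mathbb R^n\to\mathbb C$ and $|y|\le1/N$,
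$$\|\delta_y^kF(g_{\le N})\|_r\lesssim\sum_{M\le N}\Big(\frac MN\Big)^\sigma x_M,\qquad x_M=\|g_{\le M}\|_{r_2}^{p-1}\sum_{L\le M}\Big(\frac LM\Big)^k\|g_L\|_{r_1}.$$

*Proof.* For a polynomial $q=\sum q_\alpha y^\alpha$ of degree less than $k$, put
$$\theta(q)=\max_{\alpha\ne0}\big(|q_\alpha|/\|q\|\big)^{1/|\alpha|},\qquad\phi(q)=\|q\|^p\theta(q)^k,\qquad q^{y,K}=q(y+\cdot/K).$$
We claim:

1. $|\phi(q)-\phi(q')|\lesssim(\|q\|+\|q'\|)^{p-1}\|q-q'\|$.
2. $|\delta_y^kF(q)(0)|\lesssim\phi(q)$ for $|y|\le1$.
3. $\|\phi(q^{y,K})\|_{L^r(|y|\le1)}\lesssim K^{-p-1/r}\phi(q)$.

The first claim holds because $\phi$ is $p$-homogeneous and Lipschitz on the unit sphere. For the others, normalize $\|q\|=1$.

If $\theta=\theta(q)$ is small, then $|q|\sim1$ and $|\partial^\alpha q|\lesssim\theta^{|\alpha|}$ on $|y|\le k$. The ordinary chain rule gives claim 2, and $\theta(q^{y,K})\lesssim\theta/K$ gives claim 3.

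If $\theta\gtrsim1$, claim 2 is trivial. For $|y|\le1$ let $\rho(y)=\min_{\alpha\ne0}|q(y)/\partial^\alpha q(y)|^{1/|\alpha|}$. Then $|q(y)|\lesssim\rho(y)\lesssim1$. Hence $\|q^{y,K}\|\lesssim\rho+1/K$ and $\theta(q^{y,K})\lesssim(1+K\rho)^{-1}$, so that
$$\phi(q^{y,K})\lesssim K^{-p}(1+K\rho(y))^{p-k}.$$
Since $(k-p)r>1$, it suffices to show that $|\{\rho<\epsilon\}|\lesssim\epsilon$. If $\rho(y)<\epsilon$, then $|\partial_e^jq(y)|>c\epsilon^{-j}|q(y)|$ for some $1\le j<k$ and one of finitely many fixed directions $e$. Factor $q$ on the line through $y$ in direction $e$. The inequality forces $y$ to be within $O(\epsilon)$ of one of its fewer than $k$ complex roots. Fubini's theorem gives the measure bound, and claim 3 follows.

Now let $J_M(x)$ be the Taylor polynomial of degree $k-1$ of $y\mapsto g_{\le M}(x+y/M)$, and let $\Phi(M)=\|\phi(J_M)\|_r$. By Bernstein's inequality, the Taylor remainder and its $y$-derivatives have $L^{r_1}_x$ norm $\lesssim\sum_{L\le M}(L/M)^k\|g_L\|_{r_1}$ for bounded $y$. Claim 2 therefore gives
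$$\|\delta_y^kF(g_{\le N})\|_r\lesssim\Phi(N)+x_N\qquad(|y|\le1/N).$$
Comparing $J_{KM}(x+y/M)$ with $J_M(x)^{y,K}$ by claim 1, we get
$$\Phi(KM)\le\|\phi(J_M^{y,K})\|_r+C_Kx_{KM}\qquad(|y|\le1).$$
Average in $L^r(dy)$ and use claim 3. This yields $\Phi(KM)\le CK^{-p-1/r}\Phi(M)+C_Kx_{KM}$. Choose $K$ large and apply (2.2). ∎

We record two consequences for $p>1$. First, if $\|g_{\le M}\|_\infty^{p-1}\le\eta M^2$ for all $M$, then Jackson's inequality and Lemma 3 with $k$ large give
$$N^{-2}\|P_{>N/2}F(g_{\le N})\|_r\lesssim\eta\sum_{L\le N}(L/N)^\sigma\|g_L\|_r,\qquad\sigma<p+2+\tfrac1r.\tag{3.1}$$

Second, let $\frac1r=\frac1{r_1}+\frac1\nu$, and let $(c'_N)$ be an envelope whose upper exponent is less than $2p+\frac2r$. Suppose that $g$ on $\mathbb R^{1+d}$ satisfies $\|g\|_{r_1}\le c'_1$ and $\|P^t_{>N^2}g\|_{r_1}\le c'_N$. Lemma 3 in the variable $t$, followed by Hölder's inequality in $x$, gives
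$$\omega_k(F(g),N^{-2})_r\lesssim\|g\|_\mu^{p-1}c'_N,\qquad k>p+1.\tag{3.2}$$

## 4. The main inequality

In this section $1\le p<\frac32$, so $\gamma<4$. For $r,y\ge0$ let
$$E(r,y)=r^2(r+y)^{p-2},\qquad E(0,0)=0.$$
This function increases with $r$, and satisfies $E(r,y)\le r^p$ and $E(2r,y)\le4E(r,y)$. Moreover,
$$E(r,y)\lesssim E(r',y')+(|r-r'|+|y-y'|)^p,\tag{4.1}$$
as one sees by comparing the last bracket with $r/2$. For both of our nonlinearities,
$$|F(z+2w)-2F(z+w)+F(z)|\lesssim|\lambda|E(|w|,|z|).\tag{4.2}$$
Indeed, both sides are $p$-homogeneous, so we may take $|z|+|w|=1$. The bound follows from Taylor's formula if $|w|\le|z|/4$, and is trivial otherwise.

Give $t$ degree two and each $x_j$ degree one. A polynomial of parabolic degree at most three has the form
$$q=q^\flat+q_3,\qquad q^\flat=q_0+q_1\cdot x+vt+\tfrac12x\cdot Ax,$$
with $A$ symmetric and $q_3$ homogeneous of parabolic degree three. We associate to $q$ the numbers
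$$\tau=\|q_3\|,\qquad\ell=\min(|v|,|A|),\qquad V=|v|+|A|+\tau.$$
Let $B=[-1,1]^d$, $Q=[-1,1]\times B$, and
$$e(q,r)=\int_QE(r,|q|).$$
For $\zeta=(t,x)$ write $\zeta/N=(t/N^2,x/N)$.

Let $1\le a\le2$, and let $g$ on $\mathbb R^{1+d}$ satisfy
$$\|\dot S_Ng\|_{ap}^p\le c_N\tag{4.3}$$
for an envelope $c$. Let $J_N=J_N(z)$ be the Taylor polynomial of parabolic degree three of $\zeta\mapsto S_Ng(z+\zeta/N)$.

The Taylor remainder involves only derivatives of parabolic order at least four. So, for bounded $\zeta$, the remainder and its $\zeta$-derivatives have $L^{ap}_z$ norm
$$\lesssim\sum_{L\le N}(L/N)^4c_L^{1/p}\lesssim c_N^{1/p}.\tag{4.4}$$
By (2.1), the bound $c_N^{1/p}$ also holds for
$$R_N(z,\zeta)=g(z+\zeta/N)-J_N(z)(\zeta).$$

**Proposition 4.** Under (4.3), we have $\|e(J_N,\ell+\tau)\|_{L^a_z}\lesssim c_N$, where $\ell$ and $\tau$ are those of $J_N(z)$.

Choose $\alpha<1$ close to $1$ and put $\beta=(3-2p)\alpha$. Then
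$$0<\beta\le\alpha<1,\qquad\alpha+\beta<4-2p,\qquad\gamma_1:=2p+\alpha+\tfrac\beta2>\gamma.$$
The last inequality can be arranged because $\gamma_1\to p+\frac52$ as $\alpha\to1$. Define
$$\phi_2(q)=\ell^p\bigg(\int_Q\Big(1+\frac{|q^\flat|}\ell\Big)^{-\alpha}\Big(1+\frac{|\nabla_xq^\flat|}\ell\Big)^{-\beta}\bigg)^{1/2},\qquad\phi_3(q)=\tau^p\Big(\frac\tau V\Big)^{\beta/2}.$$
These are taken to be $0$ when $\ell=0$ and when $\tau=0$, respectively. Write $q^{\zeta,K}=q(\zeta+\cdot/K)$.

**Lemma 5.** The following hold.

1. $\phi_j(q)\lesssim\phi_j(q')+\|q-q'\|^p$ for $j=2,3$.
2. $e(q,\ell+\tau)\lesssim\phi_2(q)+\phi_3(q)$.
3. For $K\ge2$, with norms in $L^2(\zeta\in[-\frac12,\frac12]^{1+d})$ and $C$ independent of $K$,
$$\|\phi_3(q^{\zeta,K})\|\le CK^{-\gamma_1}\phi_3(q),\qquad\|\phi_2(q^{\zeta,K})\|\le CK^{-\gamma_1}\phi_2(q)+C_K\phi_3(q).$$

*Proof.* (1) If $\|q-q'\|\le c\,\ell(q)$ with $c$ small, then $\phi_2(q)\sim\phi_2(q')$. Otherwise $\phi_2(q)\lesssim\ell^p\lesssim\|q-q'\|^p$. The same argument, with $\tau$ in place of $\ell$, applies to $\phi_3$.

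(2) Suppose $\tau\le\ell$, and normalize $\ell=1$. By the Cauchy–Schwarz inequality,
$$e(q,\ell+\tau)\lesssim\int_Q(1+|q^\flat|)^{p-2}\le\phi_2(q)\bigg(\int_Q\Big[\frac{1+|\nabla q^\flat|}{(1+|q^\flat|)^r}\Big]^\beta\bigg)^{1/2},$$
where $r=(4-2p-\alpha)/\beta>1$. The bracket has bounded integral. Indeed, on each coordinate line, $f=\operatorname{Re}q^\flat$ and $f=\operatorname{Im}q^\flat$ have at most two intervals of monotonicity, so $\int|f'|(1+|f|)^{-r}\lesssim1$. Since $\beta<1$, the last factor is bounded.

Suppose $\ell\le\tau$, and normalize $\tau=1$. Since $\beta/2<\frac12<2-p$, (2.3) gives
$$e(q,\ell+\tau)\lesssim\int_Q(1+|q^\flat|)^{-\beta/2}\lesssim(1+\|q^\flat\|)^{-\beta/2}\lesssim\phi_3(q).$$

(3) The vector $W=(\partial_tq,\nabla^2q)$ is affine and $\|W\|\sim V$. We have
$$\phi_3(q^{\zeta,K})\lesssim K^{-3p-\beta/2}\,\tau^{p+\beta/2}\,|W(\zeta)|^{-\beta/2}.$$
The first inequality follows from (2.3), since $\beta<1$ and $3p+\beta/2\ge\gamma_1$.

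For the second, suppose first that $q=q^\flat$, and normalize $\ell=1$. Thus $|v|\ge1$ and $|A|\ge1$. By scaling and Fubini's theorem,
$$\|\phi_2(q^{\zeta,K})\|^2\lesssim K^{-2\gamma_1}\int_Q|q|^{-\alpha}|\nabla q|^{-\beta}.$$
We show that the integral is $\lesssim\phi_2(q)^2$. The gradient does not depend on $t$, and
$$\int_{-1}^1|q|^{-\alpha}dt\lesssim w(x):=(|q(0,x)|+|v|)^{-\alpha}\lesssim\int_{-1}^1(1+|q|)^{-\alpha}dt.$$
So it suffices to prove
$$\int_Bw\,|\nabla q|^{-\beta}\lesssim\int_Bw\,(1+|\nabla q|)^{-\beta}.\tag{4.5}$$
Choose $j$ with $|Ae_j|\gtrsim1$. Cut each segment of $B$ in direction $e_j$ into intervals $I$ of length $\sim1/|Ae_j|$.

If $|\nabla q|\ge1$ on $I$, there is nothing to prove on $I$. Otherwise $|\nabla q|\lesssim1$ on all of $I$. Then $q(0,\cdot)$ varies by $O(1)$ on $I$, so $w$ is comparable to a constant there. Also
$$\int_I|\nabla q|^{-\beta}\lesssim|I|\,(|Ae_j||I|)^{-\beta}\lesssim|I|.$$
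This proves (4.5).

The same integrations give $\phi_2^2\lesssim|v|^{-\alpha}|A|^{-\beta}$ when $\ell=1$. Hence, for every $q$,
$$\phi_2(q)\lesssim\ell^p\Big(\frac\ell{|v|+|A|}\Big)^{\beta/2}.\tag{4.6}$$

Now let $q$ be general. If $\tau\le cK^{-2}\ell$, then $\phi_2(q^{\zeta,K})\sim\phi_2((q^\flat)^{\zeta,K})$ as in (1), and the previous case applies. Otherwise $\ell(q^{\zeta,K})\lesssim_K\tau$. In that case $\phi_2(q^{\zeta,K})\lesssim_K\phi_3(q)$. This is immediate if $V\lesssim\tau$. If $V\gg\tau$, then $|W(\zeta)|\sim V$, and it follows from (4.6). ∎

*Proof of Proposition 4.* Let $\Phi_j(N)=\|\phi_j(J_N)\|_a$. By (4.3) and (4.4), the polynomials $J_{KN}(z+\zeta/N)$ and $J_N(z)^{\zeta,K}$ differ by $O_K(c_{KN}^{1/p})$ in $L^{ap}_z$. Apply part 1 of Lemma 5, take the $L^a$ norm in $(z,\zeta)$, and use part 3 together with $a\le2$. We obtain
$$\Phi_3(KN)\le CK^{-\gamma_1}\Phi_3(N)+C_Kc_{KN},$$
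$$\Phi_2(KN)\le CK^{-\gamma_1}\Phi_2(N)+C_K\Phi_3(N)+C_Kc_{KN}.$$
Fix $\sigma\in(\gamma,\gamma_1)$, and fix $K$ with $CK^{-\gamma_1}\le K^{-\sigma}$. Then (2.2) and (2.1) give first $\Phi_3(N)\lesssim c_N$ and then $\Phi_2(N)\lesssim c_N$. Part 2 finishes the proof. ∎

The equation allows us to replace $\ell$ by $|v|$. Fix $\kappa$ with $\max(p,\gamma/2)<\kappa<2$.

**Lemma 6.** If $|\mathcal Lq(0)|\le\theta\|q\|+r$ with $0\le\theta\lesssim1$, then
$$e(q,|v|+\tau)\lesssim e(q,\ell+\tau)+r^p+\theta^\kappa\|q\|^p+\theta V^p\,\mathbf 1_{\{\|q\|\le CV\}}.$$

*Proof.* We have $|v|\lesssim|A|+|\mathcal Lq(0)|$, hence $|v|\lesssim\ell+\theta\|q\|+r$. It remains to bound $e(q,\theta\|q\|)$. Normalize $\|q\|=1$.

If $V\gtrsim1$, use $E(\theta,\cdot)\le\theta^p\lesssim\theta$. If $V$ is small, then either $|q|\gtrsim1$ on $Q$, or some $\partial_{x_j}\operatorname{Re}q$ or $\partial_{x_j}\operatorname{Im}q$ has modulus $\gtrsim1$ on $Q$. In both cases $\int_Q|q|^{p-\kappa}\lesssim1$, because $\kappa-p<1$. Finally, $E(\theta,|q|)\le\theta^\kappa|q|^{p-\kappa}$. ∎

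Let $I$ be an interval with $|I|\ge N^{-2}/4$, and let $z\in I\times\mathbb R^d$. Then
$$|\mathcal LJ_N(0)|\lesssim\int_Q|R_N(z,\zeta)|\,d\zeta+N^{-2}\int_Q|\mathbf 1_I\mathcal Lg|(z+\zeta/N)\,d\zeta.\tag{4.7}$$
To see this, note that $\mathcal LJ_N$ is an affine function of $x$ alone. Integrate it against a bump function of integral one, even in $x$ and supported in $0<\pm t<\frac18$. Choose the sign so that $z+\zeta/N$ stays in $I\times\mathbb R^d$, and integrate the $R_N$ term by parts.

## 5. The a priori estimate for NLS

Take $k=2$ if $p<\frac32$, and otherwise fix an integer $k>p+1$. Thus $2k>\gamma$. Let $I=[0,T]$ with $T\le1$, and define the dyadic number $N_T$ by $\frac14N_T^{-2}<T\le N_T^{-2}$.

Let $\mathcal K_N$ be spatial convolution with $N^d(1+N|x|)^{-d-3}$. Put
$$\mathcal D_Nf(t)=\int_{|t'-t|\le2N^{-2}}\mathcal K_N|f(t')|\,dt',$$
where functions are extended by zero. Then $\mathcal D_NP_Nf\lesssim\mathcal D_Nf$, and $N^2\mathcal D_N$ is bounded on $L^r$ and on $L^\infty L^2$.

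The kernel of $\sum_N\mathcal D_N$ is integrable and is $O((|t|^{1/2}+|x|)^{-d})$. It therefore lies in weak $L^{\nu'}$. Young's inequality and its weak form give
$$\|\mathcal D_Nf\|_{L^\infty L^2}\lesssim\|f\|_a,\qquad\Big\|\sum_N\mathcal D_Nf\Big\|_r\lesssim\|f\|_{\tilde r},\tag{5.1}$$
where $b\le r<\infty$ and $\frac1{\tilde r}=\frac1r+\frac1\nu$.

Suppose $\mathcal Lw=f$ on $[0,T']$, with $T/2\le T'\le T$. Put $h_N=(16kN^2)^{-1}$ and $n_Nw=P_N\delta_{h_N}^kw$. Then
$$|w_N(t)|\lesssim\mathcal K_N|w_N(0)|+\mathcal D_Nf_N(t)\qquad(|t|\le2N^{-2}),\tag{5.2}$$
$$|w_N(t)|\lesssim\mathcal K_N|n_Nw|(t)+\mathcal K_N|n_Nw|(t-kh_N)+\mathcal D_Nf_N(t)\qquad(N>N_T).\tag{5.3}$$
The first bound is Duhamel's formula; it also holds for negative $t$ when $w_N$ solves its equation there. For the second, Duhamel's formula gives
$$n_Nw(t)=(U(h_N)-1)^kw_N(t)+O(\mathcal D_Nf_N(t)).$$
The multiplier $U(h_N)-1$ has a smooth inverse on the support of $P_N$, uniformly at scale $N$. This proves (5.3) for $t\le T'-kh_N$. For later $t$, apply Duhamel's formula once more, starting from $t-kh_N$.

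**Lemma 7.** Suppose that $\|g\|_\mu^{p-1}\le\eta$ and that, for all $N$,
$$\|g_{\le N}\|_\infty^{p-1}\lesssim\eta N^2,\qquad\|g_N\|_{L^\infty L^2}\le Xc_N,\qquad\|g_N\|_m^p\le Zc_N.$$
Then
$$\|\mathcal D_NP_NF(g)\|_{L^\infty L^2}\lesssim(\eta X+Z)c_N,\qquad\|\mathcal D_NP_NF(g)\|_m^p\lesssim\eta^pZc_N.$$

*Proof.* Write
$$F(g)=F(g_{\le N})+O(\eta N^2|g_{>N}|)+O(|g_{>N}|^p).$$
For the first term use (3.1) at each time, with $r=2$ and with $r=m$. The sums are controlled by (2.1), since
$$\gamma<p+\tfrac52<p^2+2p+\tfrac1a=p\,(p+2+\tfrac1m).$$
The second term is immediate. For the third use (5.1), together with $\||g_{>N}|^p\|_a\lesssim Zc_N$ and $\||g_{>N}|^p\|_{\tilde m}\lesssim\eta\|g_{>N}\|_m$. ∎

The next estimate involves a reference function $\Theta$. Its purpose is to keep the constants uniform as $T\to0$.

**Proposition 8.** Let $p>1$. Let $u$ solve $\mathcal Lu=F(u)$ on $I$, and let $c$ be an envelope with $\|P_Nu_0\|_2\le c_N$. Suppose that $\Theta$ on $\mathbb R^{1+d}$ satisfies
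$$\|u\|_\mu^{p-1}+\|\Theta\|_\mu^{p-1}+\sup_{N<N_T}N^{-2}\|P_{\le N}u_0\|_\infty^{p-1}\le\eta,\tag{H1}$$
$$\|u-\Theta\|_{L^b(I\times\mathbb R^d)}\le c_{N_T},\qquad\|\Theta_N\|_b+\omega_k(\Theta,N^{-2})_b\le c_N\quad\text{for all }N.\tag{H2}$$
If $\eta$ is small, depending only on $d,p,\lambda,\gamma_0,\gamma$, then
$$\|u_N\|_{L^\infty L^2}+\omega_k(u,N^{-2})_b\lesssim c_N.$$

When $T=1$, we may take $\Theta=0$ after multiplying $c$ by a constant, because $\|u\|_b\lesssim\|u_0\|_2\lesssim c_1$. In that case the only smallness hypothesis is on $\|u\|_\mu$.

*Proof.* Define
$$X=\sup_N\frac{\|u_N\|_{L^\infty L^2}}{c_N},\qquad Y=1+\sup_N\frac{\omega_k(u,N^{-2})_b}{c_N},\qquad Z=\sup_N\frac{\|u_N\|_m^p}{c_N}.$$

**Step 0: we may assume these are finite.** Apply (2.5) to $\delta_yu$. This shows that $\|u_{>M}\|_{L^\infty L^2}+\|u_{>M}\|_b$ decays like a negative power of $M$. The equation gives
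$$\|\delta_hu_{\le M}\|_b=O(hM^2+h^{1-1/\nu}M^{d/\nu}).$$
With (2.4), all three numerators are therefore $O(N^{-\gamma_*})$, where $\gamma_*\in(0,\gamma_0]$ depends only on $d,p,\gamma_0$. Replace $\gamma_0$ by $\gamma_*$ and $c_N$ by $c_N+\epsilon N^{-\gamma_*}$, and let $\epsilon\to0$ at the end.

**Step 1: the elliptic bounds.** We first check that $\|u_{\le N}\|_\infty^{p-1}\lesssim\eta N^2$. For $N\ge N_T$, compare $u_{\le N}(t)$ with its average over an interval of length $N^{-2}/4$. The equation and Bernstein's inequality give
$$\|u_{\le N}\|_\infty\lesssim N^{(d+2)/\mu}\|u\|_\mu+N^{p(d+2)/\mu-2}\|u\|_\mu^p\lesssim N^{2/(p-1)}\|u\|_\mu.$$
For $N<N_T$, use Duhamel's formula from time $0$ and (H1).

Thus Lemma 7 applies to $u$. For $N>N_T$, (5.3) and (2.4) give $\|u_N\|_m^p\lesssim(\eta Y+\eta^pZ)c_N$. For $N\le N_T$, (H2) and (2.4) give $\|u_N\|_m^p\lesssim\eta c_N$. Hence
$$Z\lesssim\eta Y,\qquad\|\mathcal D_NP_NF(u)\|_{L^\infty L^2}\lesssim\eta(X+Y)c_N.\tag{5.4}$$

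**Step 2: time differences of $F(u)$.** Put $c_N'=\eta Yc_N$. We claim that, for $N>N_T$ and $h\le N^{-2}$,
$$\delta_h^kF(u)=G+H,\qquad\|G\|_a+\|P_NH\|_a+N^{-2}\|H\|_b\lesssim c'_N.\tag{5.5}$$
Let $g=\Theta+\mathcal E(u-\Theta)$. This extends $u$ to all times, and
$$\|g\|_\mu^{p-1}\lesssim\eta,\qquad\|g\|_b\lesssim c_1,\qquad\omega_k(g,N^{-2})_b\lesssim Yc_N,\qquad\|g_N\|_m^p\lesssim c'_N.$$
If $p\ge\frac32$, then $\gamma<2p+\frac2a$, and (3.2) gives (5.5) with $H=0$.

Let $p<\frac32$. Jackson's inequality and (2.4) give $\|\dot S_Lg\|_m^p\lesssim c_L'$, so Section 4 applies to $g$ with the envelope $c'$. Bernstein's inequality gives $\|\dot S_Lg\|_\infty^{p-1}\lesssim L^2$. For $j\ge0$ and $\pi_j=p+j(p-1)$, it also gives
$$\|\dot S_Lg\|_{bp}^p\lesssim L^2c'_L,\qquad\|\dot S_Lg\|_{a\pi_j}^{\pi_j}\lesssim L^{2j}c_L'.\tag{5.6}$$

Let $H^*=E(N^{-2}|\partial_tS_Ng|,|S_Ng|)$. By (4.2),
$$|\delta_h^2F(u)|\lesssim\max_{0\le j\le2}|u(t+jh)|^{p-1}\,|\delta_h^2u|+E(|\delta_hu|,|u|).$$
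By (4.1),
$$E(|\delta_hu|,|u|)\lesssim H^*+|R_N(z,0)|^p+|R_N(z,(hN^2,0))|^p.$$
All terms except $H^*$ are $O(c_N')$ in $L^a$. So we can write $\delta_h^2F(u)=G+H$ with $\|G\|_a\lesssim c_N'$ and $|H|\lesssim H^*$. Since $2p+2>\gamma$, (5.6) gives
$$N^{-2}\|H\|_b\lesssim N^{-2}\|N^{-2}\partial_tS_Ng\|_{bp}^p\lesssim\Big(\sum_{L\le N}\big((L/N)^{2p+2}c'_L\big)^{1/p}\Big)^p\lesssim c'_N.$$

It remains to bound $P_NH$. On $Q$ we have $|\partial_tJ_N|\lesssim|v|+\tau$. Thus (4.1) and (4.4) give, with norms over $I\times\mathbb R^d$,
$$\|P_NH\|_a\lesssim\Big\|\int_BH^*(t,x+y/N)\,dy\Big\|_a\lesssim\|e(J_N,|v|+\tau)\|_a+c_N'.$$
Put $r=\|R_N(z,\cdot)\|_{L^p(Q)}$ and $\theta=N^{-2}\|J_N\|^{p-1}$. The bound on $\|g\|_\mu$ gives $\theta\lesssim1$ and $r^{p-1}\lesssim N^2$. So (4.7) and the equation give $|\mathcal LJ_N(0)|\lesssim\theta\|J_N\|+r$. By Lemma 6,
$$e(J_N,|v|+\tau)\lesssim e(J_N,\ell+\tau)+r^p+N^{-2\kappa}\|J_N\|^{\pi_\kappa}+N^{-2}V^{\pi_1}.$$
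The first two terms are $O(c'_N)$ in $L^a$, by Proposition 4 and (4.4). By (5.6), the $L^a$ norms of the last two are bounded by
$$\Big(\sum_{L\le N}\big((L/N)^{2\kappa}c'_L\big)^{1/\pi_\kappa}\Big)^{\pi_\kappa}\quad\text{and}\quad\Big(\sum_{L\le N}\big((L/N)^{2+2\pi_1}c'_L\big)^{1/\pi_1}\Big)^{\pi_1}.$$
Here we used that $V$ involves only derivatives of parabolic order at least two. Both expressions are $O(c_N')$ by (2.1). This proves (5.5).

**Step 3: conclusion.** Let $\Lambda=1+\eta(X+Y)$. By (5.2) and (5.4), $\|u_N(t)\|_2\lesssim\Lambda c_N$ for $t\le N^{-2}$. This controls $u_N$ for $N\le N_T$, and $n_Nu(0)$ for $N>N_T$. For $N>N_T$, (2.5) and (5.5) now give
$$\|n_Nu\|_{L^\infty L^2}+\|n_Nu\|_b\lesssim\Lambda c_N.$$
Then (5.3) and (5.4) give $X\lesssim\Lambda$.

To bound $Y$, take $K$ large, $N\ge KN_T$ and $h\le N^{-2}$. Let $w=\delta_h^ku$, so that $\mathcal Lw=G+H$. Apply (5.3) to $w$, using $n_Mw=\delta_h^kn_Mu$, and sum over $M>N/K$. By (5.1) and (5.5),
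$$\|w_{>N/K}\|_b\le C_K\Lambda c_N.$$
Integrating the equation for $w_{\le N/K}$ over $[t,t+h]$ gives
$$\|\delta_hw_{\le N/K}\|_b\lesssim K^{-2}\|w\|_b+\|G\|_a+N^{-2}\|H\|_b.$$
Therefore
$$\omega_{k+1}(u-\Theta,N^{-2})_b\le(CK^{-2}Y+C_K\Lambda)c_N.$$
By (H2), this also holds for $N<KN_T$. Marchaud's inequality for $u-\Theta$, with (H2) and $2k>\gamma$, gives $Y\le CK^{-2}Y+C_K\Lambda$. Fix $K$ large. Then $X+Y\lesssim1+\eta(X+Y)$, and we take $\eta$ small. ∎

## 6. Proof of Theorem 1

Let $s_0=\max(0,s_c)$. We first prove the following statement.

**(E)** Given $f\in H^{s_0}$ and $\epsilon>0$, there are $T>0$ and an $H^{s_0}$-neighbourhood of $f$ whose elements generate solutions on $[0,T]$ with $\|u\|_\mu\le\epsilon$. If $s_c\ge0$, data in $H^{s_c}$ that are small in $\dot H^{s_c}$ generate global solutions in $L^\mu$.

For $s_c\le1$ this is the classical contraction argument [CW], [KV, §3]. Assume $s_c>1$. Then $\nu=\frac{d+2}2>2$, and $\|u\|_\mu$ is scale invariant. Take $1<\gamma_0<s_c<\gamma$ and $c_N=c_N[u_0]$, and put
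$$\epsilon_0=\Big(\sum_NN^{-2}\|P_Nu_0\|_\mu^\mu\Big)^{1/\mu},\qquad\epsilon_1=\|N^{s_c}c_N\|_{\ell^2(N>N_T)}.$$

### The reference function

**Lemma 9.** Let $u$ solve $\mathcal Lu=F(u)$ on $I$, with $\epsilon_0+\|u\|_\mu$ small. Then there is $\Theta$ satisfying (H1) with $\eta\lesssim(\epsilon_0+\|u\|_\mu)^{p-1}$, and (H2) with $Cc_N$ in place of $c_N$.

*Proof.* Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. Given $\Theta$, put $f=F(\Theta)$ and define
$$\Gamma\Theta=\sum_{N\le N_T}\chi(N^2t)w_N,\qquad\mathcal Lw_N=f_N,\quad w_N(0)=P_Nu_0.$$
Let $C_0$ be a large constant and put $\eta=(C_0\epsilon_0)^{p-1}$. Consider the closed subset of $L^\mu(\mathbb R^{1+d})$ defined by
$$\|\Theta\|_\mu+\sup_NN^{-\frac2{p-1}}\|\Theta_{\le N}\|_\infty\le C_0\epsilon_0,\qquad\|\dot S_N\Theta\|_2\le C_0c_N/N.\tag{6.1}$$
Schur's test gives
$$\Big\|\sum_N\mathbf 1_{|t|\le2N^{-2}}\,\mathcal K_N|P_Nu_0|\Big\|_\mu\lesssim\epsilon_0.\tag{6.2}$$
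By (5.2), (5.1) and Bernstein's inequality, the first expression in (6.1) for $\Gamma\Theta$ is $\lesssim\epsilon_0+\|f\|_{\mu/p}$. The same bound for differences shows that $\Gamma$ is a contraction in $L^\mu$.

We check that $\Gamma$ preserves the second condition. By Bernstein's inequality, that condition implies
$$\|\dot S_N\Theta\|_{L^\infty L^2}+\|\dot S_N\Theta\|_b+N^{-1}\|\dot S_N\Theta\|_{r_1}\lesssim C_0c_N,\qquad\tfrac1{r_1}=\tfrac12-\tfrac1\nu.\tag{6.3}$$
Lemma 7 and (2.4) give
$$\|\partial_t^jP^t_{\le16N^2}f_N\|_{L^\infty L^2}\lesssim_jN^{2j+2}\|\mathcal D_Nf_N\|_{L^\infty L^2}\lesssim\eta C_0N^{2j+2}c_N.$$
For $M\ge8$ let $f^M=(P^t_{\le M^2}-P^t_{\le M^2/4})f$. The sequence $Nc_N$ is an envelope with exponents $\gamma_0-1>0$ and $\gamma-1<2p+1$. So (3.2) with $r=2$ gives $\|f^M\|_2\lesssim\eta C_0Mc_M$.

For $M\ge8N$, the symbol of $\mathcal L$ has size $M^2$ on the spectrum of $P_Nf^M$. Hence $z^{N,M}=\mathcal L^{-1}P_Nf^M$ satisfies
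$$\|\partial_t^jz^{N,M}\|_2\lesssim M^{2j-2}\|P_Nf^M\|_2,\qquad\|z^{N,M}\|_{L^\infty L^2}\lesssim\eta C_0c_M.$$
The function $y^N=w_N-\sum_{M\ge8N}z^{N,M}$ solves $\mathcal Ly^N=P^t_{\le16N^2}f_N$. Therefore
$$\|\partial_t^jy^N(t)\|_2\lesssim(1+\eta C_0)N^{2j}c_N\qquad(|t|\le2N^{-2}).$$
Set $y^M=0$ for $M>N_T$. Then $\Gamma\Theta=\sum_M\Xi^M$, where
$$\Xi^M=\chi(M^2t)y^M+\sum_{N\le\min(N_T,M/8)}\chi(N^2t)z^{N,M}.$$
Each $\Xi^M$ has spatial frequencies at most $2M$. By almost orthogonality in $N$,
$$\|\partial_t^j\Xi^M\|_2\lesssim_j(1+\eta C_0)M^{2j-1}c_M.$$
Taking $j=0$ and $j$ large, we obtain $\|\dot S_N\Gamma\Theta\|_2\le C(1+\eta C_0)c_N/N$. This is at most $C_0c_N/N$ when $C_0$ is large and $\epsilon_0$ is small.

Let $\Theta$ be the fixed point. Conditions (6.1) and (6.3) and Bernstein's inequality give (H1) and the second part of (H2). On $I$,
$$\mathcal L(u-\Theta)=F(u)-F(\Theta)+P_{>N_T}F(\Theta),\qquad(u-\Theta)(0)=P_{>N_T}u_0.$$
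Since $\Theta=\Theta_{\le2N_T}$, (3.1) bounds the last forcing term by $O(c_{N_T})$ in $L^1(I;L^2)$. Now (2.5) gives the first part of (H2). ∎

### Existence

In the setting of Lemma 9 we claim that
$$\|u\|_\mu\lesssim\epsilon_0+\epsilon_1.\tag{6.4}$$
Use (5.2) for $N\le N_T$ and (5.3) for $N>N_T$. The initial-data terms contribute $O(\epsilon_0)$ by (6.2). The $\mathcal D_N$ terms contribute $O(\|u\|_\mu^p)$ by (5.1), and are absorbed.

Let $G_N$ denote the remaining terms in (5.3). Proposition 8 gives $\|G_N\|_b\lesssim c_N$ and $\|G_N\|_\infty\lesssim N^{d/2}c_N\le\epsilon_1N^{2/(p-1)}$. So $G^*=\sup_{N>N_T}N^{s_c}G_N$ satisfies $\|G^*\|_b\lesssim\epsilon_1$. Also
$$\sum_{N>N_T}G_N\lesssim\sum_N\min\big(\epsilon_1N^{\frac2{p-1}},\,G^*N^{-s_c}\big)\lesssim\epsilon_1^{1-b/\mu}(G^*)^{b/\mu}.$$
This proves (6.4).

Suppose $\epsilon_0+\epsilon_1$ is small. Let $u^n$ be the maximal solution in $L^2\cap L^\infty$ of the parabolic problem with $\varepsilon=2^{-n}$ and data $P_{\le2^n}u_0$. By continuity in the length of the interval, (6.4) holds for $u^n$ on the part of $[0,T]$ where it exists.

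In fact $u^n$ exists on all of $[0,T]$. For fixed $\varepsilon>0$, the kernel of $U(t)$ obeys a Gaussian bound, and $|u^n|^{p-1}\in L^{(d+2)/2}$. The weak Young inequality on a short final interval then bounds $u^n$ in $L^r$ for all $\mu\le r<\infty$. Duhamel's formula then bounds $u^n$ in $L^\infty$, and hence in $L^\infty L^2$, which excludes blow-up.

By Proposition 8, the $u^n$ are bounded in $L^\infty H^{s_c}\cap L^b\cap L^\mu$. The equation and Rellich's theorem give a subsequence converging in $C_tL^2_{\rm loc}$ and almost everywhere. Along it, $F(u^n)$ converges weakly in $L^a$ to $F$ of the limit. The limit satisfies Duhamel's formula for NLS and obeys (6.4). It belongs to $C_tL^2$ by (2.5).

Finally, $N^{-2/\mu}\|P_Nu_0\|_\mu\lesssim N^{s_c}\|P_Nu_0\|_2$. So $\epsilon_0$ and $\epsilon_1$ are continuous functions of $u_0\in H^{s_c}$, and both are $O(\|u_0\|_{H^{s_c}})$. Rescaling $u_0$ to $M^{-2/(p-1)}u_0(\cdot/M)$ with $M$ large makes $\epsilon_0$ small. Then taking $T$ small makes $\epsilon_1$ small. This proves the first part of (E). For the second part, rescale an arbitrarily long interval to $[0,1]$; the rescaled data are small in $H^{s_c}$.

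### Regularity, continuity and scattering

Let $p$ and $s$ be as in Theorem 1. The case $s=0$ is classical, so choose $0<\gamma_0<s<\gamma$. By (E) and uniqueness there is a maximal solution. Its definition does not involve $s$.

Divide a compact interval of existence into finitely many pieces on which $\|u\|_\mu$ is small. Rescale each piece to $[0,1]$ and apply Proposition 8 with $\Theta=0$. This gives
$$\|u_N\|_{L^\infty L^2}\le Cc_N[u_0],\tag{6.5}$$
so $u\in C_tH^s$.

Let $u_0^n\to u_0$ in $H^s$. On the interval given by (E), the solutions converge in $L^\infty L^2$. By (6.5), their $H^s$ tails are uniformly small, so they converge in $C_tH^s$. Since $u([0,T])$ is compact in $H^{s_0}$, finitely many such steps cover any $[0,T]\subset[0,T^*)$. This proves (a).

Suppose $T^*<\infty$ and $\|u\|_{L^\mu([0,T^*)\times\mathbb R^d)}<\infty$. Then (6.5) holds on $[0,T^*)$, and $u(t)$ has an $L^2$ limit at $T^*$ by (2.5). The limit therefore exists in $H^s$, and (E) continues the solution. This proves (b).

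For (c), take $t_0$ so that $u$ is small in $L^\mu([t_0,\infty)\times\mathbb R^d)$. Extend the envelope of $u(t_0)$ to dyadic $N<1$ by $c_N=c_1N^{-\gamma_0}$. Rescale $[t_0,t_0+M^2]$ to $[0,1]$ and apply Proposition 8. This gives (6.5) uniformly in $M$. By (2.5), $e^{-it\Delta}u(t)$ converges in $L^2$. By (6.5), it converges in $H^s$. ∎

## 7. The logarithmic equation

Now $F(z)=\lambda z\log|z|^2$, $p=1$, $k=2$ and $\varepsilon=0$. We use the following facts [CH, HO, CHO]. Data in $H^1(\Omega)$ generate unique solutions in $C(\mathbb R;H^1)$. These satisfy $\|u(t)\|_{H^1}\le e^{2|\lambda t|}\|u_0\|_{H^1}$, and the flow is Lipschitz in $L^2$. Also,
$$\big|\operatorname{Im}\big(\overline{(z-w)}\,(F(z)-F(w))\big)\big|\le2|\lambda||z-w|^2.\tag{7.1}$$
Note that if $u$ is a solution, so is $\rho e^{-i\lambda t\log\rho^2}u$ for every $\rho>0$.

We first treat solutions with some decay.

**Proposition 10.** Fix $0<\gamma_0<1<\gamma<\frac72$ and $0<\epsilon<1$. There is $T_0>0$ with the following property. Let $u$ be an $H^1(\mathbb R^d)$ solution, and let $c$ be an envelope with
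$$\|P_Nu_0\|_2\le c_N,\qquad\sup_{0\le t\le T_0}\int\big(|u|^{2-\epsilon}+|u|^{2+\epsilon}\big)dx\le c_1^2.$$
Then $\|u_N\|_{L^\infty([0,T_0];L^2)}\lesssim c_N$.

*Proof.* After a parabolic rescaling we work on $I=[0,1]$, with $|\lambda|$ as small as we wish. Let
$$X=1+\sup_N\|u_N\|_{L^\infty L^2}/c_N.$$
Since $u\in L^\infty H^1$, we may assume $X<\infty$ by adding a small multiple of $N^{-\gamma_0}$ to $c_N$. Put $\theta_N=N^{-2}\log2N$. By (2.1), for $\sigma>\max(0,\gamma-2)$,
$$\theta_N\sum_M\min(1,M/N)^\sigma c_M\lesssim c_N.\tag{7.2}$$

**Step 1: the elliptic bound.** Let $\chi$ be as in Lemma 9, and define
$$F^N(z)=F(z)\,\chi\Big(\frac{\epsilon\log|z|^2}{32\log2N}\Big).$$
Then $|D^jF^N(z)|\lesssim|\lambda|\log(2N)\,|z|^{1-j}$. The integral hypothesis gives
$$\|F(u)-F^N(u)\|_{L^\infty L^2}\lesssim|\lambda|N^{-4}c_1\le|\lambda|c_N.\tag{7.3}$$
Apply Lemma 3 to $F^N$, with $p=1$, $r=2$ and $\sigma$ close to $\frac32$. Use the Lipschitz bound for $F^N(u)-F^N(u_{\le N})$. By (7.2), we obtain
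$$\|P_NF(u)\|_{L^\infty L^2}\lesssim|\lambda|XN^2c_N.\tag{7.4}$$

**Step 2: application of Section 4.** By (7.4) and the equation, $\|\partial_tu_M\|_2\lesssim XM^2c_M$. So, for $h\le N^{-2}$,
$$\|\delta_hu_M\|_2\lesssim X\min(1,M/N)^2c_M.$$
Use the equation once more, together with (7.2), (7.3) and $\gamma<4$:
$$\|\delta_h^2u\|_2\lesssim\|u_{>N}\|_2+N^{-2}\|\Delta\delta_hu_{\le N}\|_2+\theta_N\|\delta_hu\|_2+c_N\lesssim Xc_N.$$
Thus $g=\mathcal Eu$ satisfies (4.3) with $a=2$ and the envelope $CXc_N$.

By (4.7) and (7.3), we have $|\mathcal LJ_N(0)|\lesssim\theta_N\|J_N\|+r$ with $\|r\|_2\lesssim Xc_N$. The function $\theta_N^\kappa\|J_N\|$ is $O(Xc_N)$ in $L^2$ because $2\kappa>\gamma$. The same holds for $\theta_NV$, by (7.2). Lemma 6 and Proposition 4 now give
$$\|e(J_N,|v|+\tau)\|_{L^2(I\times\mathbb R^d)}\lesssim Xc_N.\tag{7.5}$$

**Step 3: the logarithm acts as a real potential.** Let $\psi=\Delta^2\psi^0$, where $\psi^0\in C_c^\infty(B)$ is even and its Fourier transform does not vanish on $|\xi|\le2$. For $N\ge2$ put
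$$\psi^N=N^d\psi(N\cdot),\qquad w=\psi^N*_x\delta_{h_N}^2u.$$
Then $\|n_Nu(t)\|_2\lesssim\|w(t)\|_2$.

Fix $z=(t,x)$ with $0\le t\le1-2h_N$. Write $h=N^2h_N=\frac1{32}$, $J=J_N(z)$ and $R=R_N(z,\cdot)$. Put
$$o=\sum_{j=0}^2\|R(jh,\cdot)\|_{L^2(B)},\qquad\rho=\|J\|+o.$$
We claim that
$$|\mathcal Lw-\lambda\log(\rho^2)\,w|(z)\lesssim|\lambda|\big(o+e(J,|v|+\tau)\big).\tag{7.6}$$
If $\rho=0$, then $w(z)=\mathcal Lw(z)=0$, and we read the left side as zero. Otherwise, use the identity $F(y)=\lambda y\log\rho^2+\rho F(y/\rho)$. It reduces (7.6) to the following bound, under the normalization $\rho=1$:
$$\int_B|\delta_h^2F(J+R)(0,y)|\,dy\lesssim|\lambda|\big(o+e(J,|v|+\tau)\big).$$

If $o+|v|+\tau\gtrsim1$, the right side is $\gtrsim|\lambda|$. The left side is $\lesssim|\lambda|$, because $|F(y)|\lesssim|\lambda|(1+|y|^2)$.

Otherwise each polynomial $J(jh,\cdot)$ has norm $\sim1$. By (2.3), $\|\log|J(jh,\cdot)|\,\|_{L^2(B)}\lesssim1$. Integrating $DF$ along a segment gives
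$$|F(J+R)-F(J)|\lesssim|\lambda|\,|R|\,\big(1+|R|+\big|\log|J|\big|\big).$$
So replacing $J+R$ by $J$ on the three time slices costs $O(|\lambda|o)$. Since $J$ is affine in $t$, (4.2) bounds what remains by $C|\lambda|e(J,|v|+\tau)$. This proves (7.6).

**Step 4: the energy estimate.** The real potential in (7.6) does not contribute to $\operatorname{Im}(\bar w\,\mathcal Lw)$. By (7.5) and (4.4),
$$\|w\|_{L^\infty L^2}\le\|w(0)\|_2+C|\lambda|Xc_N.$$
We have $|\hat\psi(\xi)|\lesssim\min(|\xi|^4,|\xi|^{-4})$. So Duhamel's formula on $[0,2h_N]$ and (7.4) give $\|w(0)\|_2\lesssim(1+|\lambda|X)c_N$. Now (5.2), (5.3) and (7.4) yield $X\lesssim1+|\lambda|X$. Taking $|\lambda|$ small finishes the proof. ∎

### Proof of Theorem 2(a)

We remove the decay hypothesis by localizing at a scale that depends on the frequency. Fix $s<\gamma'<\gamma<\frac72$. Take $\epsilon$ small in terms of $d$, with $d\epsilon\le\gamma-\gamma'$. Fix $N$ and put $D=N^4$. Below, $0\le t\le T_0$ and $|y|\le1/N$.

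Let $v$ be a solution on $\mathbb R^d$ with $\|v_0\|_{H^1}=1$ and $v_0$ supported in $|x-x_0|\lesssim D$. Then $\||x-x_0|\,v(t)\|_2\lesssim D$, since this norm grows at rate at most $2\|\nabla v\|_2$. The Hölder and Sobolev inequalities give
$$\int\big(|v|^{2-\epsilon}+|v|^{2+\epsilon}\big)\,dx\lesssim D^{d\epsilon/2}.$$
Apply Proposition 10 with the envelope $c_M[v_0]+CD^{d\epsilon/4}M^{-\gamma}$. We get
$$\|\delta_y^4v(t)\|_2\lesssim c_N[v_0]+N^{-\gamma'}\|v_0\|_{H^1}.\tag{7.7}$$
By the amplitude symmetry, (7.7) holds without the normalization.

Now let $u_0\in H^s(\mathbb R^d)$. Tile $\mathbb R^d$ by cubes $Q_j$ of side $D$. Choose boundedly overlapping cutoffs $\chi_j,\tilde\chi_j$ at scale $D$, with $\chi_j=1$ on $10Q_j$ and $\tilde\chi_j=1$ on $\operatorname{supp}\chi_j$. Let $v^j$ be the solution with data $\tilde\chi_ju_0$. By (7.1),
$$\frac d{dt}\|\chi_j(u-v^j)\|_2\le2|\lambda|\,\|\chi_j(u-v^j)\|_2+2\|\nabla\chi_j\cdot\nabla(u-v^j)\|_2.$$
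Gronwall's inequality gives
$$\sum_j\|\chi_j(u-v^j)(t)\|_2^2\lesssim D^{-2}\|u_0\|_{H^1}^2.$$

The $\ell^2$-valued function $(\tilde\chi_j)_j$ has uniformly bounded derivatives of each order. Hence
$$\Big(\sum_j\|P_M(\tilde\chi_jP_Lu_0)\|_2^2\Big)^{1/2}\lesssim\min(L/M,M/L)^{10}\|P_Lu_0\|_2,$$
and so $\sum_jc_N[\tilde\chi_ju_0]^2\lesssim c_N[u_0]^2$. On each $Q_j$, compare $\delta_y^4u$ with $\delta_y^4v^j$, and sum the squares using (7.7). By Jackson's inequality,
$$\|u_N(t)\|_2\lesssim c_N[u_0]+N^{-\gamma'}\|u_0\|_{H^1}\qquad(0\le t\le T_0).\tag{7.8}$$

On $\mathbb T^d$, regard $u$ as a periodic function and run the same argument on a single cube $Q_j$. The norms on both sides acquire the factor $D^{d/2}$, so (7.8) again follows.

Estimate (7.8) gives $u\in C([0,T_0];H^s)$ and $\|u(t)\|_{H^s}\le C\|u_0\|_{H^s}$. It also gives uniformly small $H^s$ tails along any $H^s$-convergent sequence of data. With the Lipschitz bound in $L^2$, this proves continuous dependence. Since $T_0$ does not depend on the data, iteration and time reversal finish the proof. ∎

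### Proof of Theorem 2(b)

We use odd data, as in [CDW, PT, CF]. Write $x=(x_1,x')$. Take $u_0\in C_c^\infty$, odd in $x_1$, with $\partial_1u_0(0,\cdot)\not\equiv0$. By uniqueness, $u$ is odd in $x_1$.

Suppose that $u\in L^\infty([0,T];H^{7/2})$. Then $u\in C_tH^2$, so $A(t,x')=\partial_1u(t,0,x')$ is continuous in $t$ with values in $L^2_{x'}$. After shrinking $T$, we have $\int_0^TA\,dt\not\equiv0$. The equation gives
$$G:=\int_0^TF(u)\,dt=i(u(T)-u_0)+\int_0^T\Delta u\,dt\in H^{3/2}.$$
By Fubini's theorem we can fix $x'$ such that $G(\cdot,x')\in H^{3/2}$, $u(\cdot,\cdot,x')\in L^2_tC^2_{x_1}$, and $\int_0^TA\,dt\ne0$.

Then $u=Ax_1+O(x_1^2)$, with a constant in $L^2_t$. We also have
$$|F(z)-F(w)|\lesssim|z-w|^{3/4}(1+|z|+|w|),\qquad F(2z)-2F(z)=2\lambda z\log4.$$
Therefore, as $h\downarrow0$,
$$G(2h)-2G(h)+G(0)=2\lambda h\log4\int_0^TA\,dt+O(h^{3/2}).$$
In one dimension, however, the second differences of an $H^{3/2}$ function are $o(h)$. Indeed, they are $O(h\|G\|_{H^{3/2}})$ by the Cauchy–Schwarz inequality in frequency, and smooth functions are dense. This is a contradiction. ∎
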